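\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tors}{{\rm tors}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
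\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bashmakov problem over $\bQ$ revisited]{The Bashmakov problem over $\bQ$ revisited:\\ A short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- A theorem of \c{C}iperiani and Stix describes the position of $\Sha(E/\bQ)$ relative to the maximal divisible subgroup of $\rH^1(\bQ,E)$, for an elliptic curve $E/\bQ$. We show that its direct sum assertion is false, by a counterexample at $p=5$ that can be checked by hand. We give a short proof of all its other assertions, and replace the false one by a formula for the intersection of the two groups that holds at every prime.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

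\subsection{Bashmakov's question}
Let $E/\bQ$ be an elliptic curve. Inside the Weil--Ch\^atelet group $\rH^1(\bQ,E)$ we consider the Tate--Shafarevich group and the maximal divisible subgroup,
\[
\Sha=\Sha(E/\bQ),\qquad D=\Div\big(\rH^1(\bQ,E)\big).
\]
The study of $\Sha\cap D$ goes back to Bashmakov \cite{Ba64,Ba72}. Harari and Szamuely \cite{HS09} showed that a torsor has its class in $D$ precisely when its fundamental exact sequence splits. So a nonzero element of $\Sha\cap D$ is a curve that violates the Hasse principle and nevertheless has a Galois section. Building on \cite{Ba72} Theorem~7, they also proved that $D=0$ if $E(\bQ)$ is infinite and $\Sha$ is finite.

\c{C}iperiani and Stix \cite{CS13} took up the case of rank $0$. They introduced the \textbf{locally divisible} subgroup $\rH^1_{\divisor}(\bQ,E)$, whose elements are the classes that restrict to a divisible element of $\rH^1(\bQ_v,E)$ at every place $v$. It contains $\Sha$ and $D$. Part (2) of their Theorem~A includes the following assertion: \emph{if $E$ has analytic rank $0$, and $p$ is an odd prime of good reduction with $E_p$ irreducible, then}
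\begin{equation}\label{eq:claim}
\Sha_{p^\infty}\oplus D_{p^\infty}=\rH^1_{\divisor}(\bQ,E)_{p^\infty}.
\end{equation}
Their argument for it uses the subgroups of $\GL_2(\bF_p)$, Selmer groups with auxiliary primes, a nonvanishing theorem for quadratic twists, and Kolyvagin classes.

\subsection{Statement of results}
\textbf{Theorem A of \cite{CS13} cannot be proved as stated, because the sum in \eqref{eq:claim} need not be direct.} We prove everything else in that theorem, determine exactly when the sum is direct, and give a counterexample.

Suppose that $E(\bQ)$ is finite. Then $\Sha_{p^\infty}$ is the $p^\infty$-Selmer group, and restriction at $p$ gives a homomorphism
\[
\lambda_p:\Sha_{p^\infty}\longrightarrow E(\bQ_p)\otimes\bQ_p/\bZ_p\cong\bQ_p/\bZ_p,
\]
written out in \S\ref{sec:intersection}. Its kernel is the \textbf{fine Tate--Shafarevich group} of Wuthrich \cite{Wu07}. The parts of the corrected theorem are numbered as in \cite{CS13}.

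\begin{thmA}
Let $E/\bQ$ be an elliptic curve.
\begin{enumerate}
\item If $E(\bQ)$ is finite, then $D$ has a subgroup isomorphic to $\bQ/\bZ$.
\item If $E$ has analytic rank $0$, then $D\cong\bQ/\bZ$ and $\Sha+D=\rH^1_{\divisor}(\bQ,E)$. For every prime $p$,
\[
\Sha_{p^\infty}\cap D=\ker(\lambda_p)^\perp,
\]
the orthogonal complement in $\Sha_{p^\infty}$ under the Cassels--Tate pairing. This group is cyclic of order $|\im(\lambda_p)|$. In particular, \eqref{eq:claim} holds if and only if $\lambda_p=0$.
\item If $E(\bQ)$ is infinite, then $D=\Div(\Sha)$.
\item If $E$ has analytic rank $1$, then $D=0$.
\end{enumerate}
\end{thmA}

The formula in (2) reduces the second main result of \cite{CS13}, proved there with Artin--Verdier duality, to a check of a few cubes in $\bQ_3$.

\begin{thmB}[\c{C}iperiani--Stix]
The curve $3X^3+4Y^3+5Z^3=0$ defines a nonzero element of $\Sha\cap D$ for its Jacobian.
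\end{thmB}

There the relevant prime $3$ is bad and $E_3$ is reducible. The next example meets all the hypotheses under which \eqref{eq:claim} was asserted.

\begin{thmC}
The elliptic curve
\[
E:\ y^2+xy=x^3-x^2-332311\,x-73733731
\]
has analytic rank $0$ and good reduction at $5$, and $E_5$ is irreducible. The group $\Sha\cap D$ contains an element of order $5$. Hence \eqref{eq:claim} fails for this curve at $p=5$.
\end{thmC}

\begin{rmk}
The method has the following sources. Proposition~\ref{prop:cassels} is a form of Cassels' dual exact sequence \cite{Ca64}. Applying it to classes that are trivial away from $p$ is the approach of \cite{HS09} \S4 and, in terms of Selmer groups, of \cite{CS13} \S7. Our proof of (3) and (4) is essentially theirs. A version of the implication from $\lambda_p=0$ to directness is the lemma in \cite{CS13} \S7.1, and the Cassels--Tate pairing appears in connection with Selmer's curve in \cite{CS13} \S8.

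The nearest relative of the formula in (2) is Creutz's orthogonality criterion for divisibility by a fixed integer, \cite{Cz13} Theorem~4. The fine and the full Tate--Shafarevich group are compared in \cite{Wu07}, and we claim no novelty for the fact that they can differ. The pair of curves behind Theorem~C, and the idea of transporting rational points along a congruence, are taken from Cremona and Mazur \cite{CM00}.
\end{rmk}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} recalls the duality theorems and derives one exact sequence from them. Theorem~A is proved in Section~\ref{sec:main} and Theorem~B in Section~\ref{sec:selmer}. In Section~\ref{sec:counter} we prove Theorem~C and identify the step of \cite{CS13} that fails.

\subsection{Notation}
\subsubsection{On abelian groups}\label{sec:groups}
We write $M_m$ and $M_{p^\infty}$ for the $m$-torsion and the $p$-primary torsion of an abelian group $M$. We put $\divisor(M)=\bigcap_m mM$, and $\Div(M)$ is the largest divisible subgroup. Recall that a $p$-primary torsion group $M$ with $M_p$ finite is the product of a finite group and $(\bQ_p/\bZ_p)^r$ for some $r\ge0$.

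\subsubsection{On Galois cohomology}
For a place $v$ of $\bQ$, restriction to $\bQ_v$ is denoted by $\res_v$. With $m$ understood, the \textbf{Kummer image} $L_v$ is the image of $\delta$ in the exact sequence
\[
0\to E(\bQ_v)/mE(\bQ_v)\xrightarrow{\ \delta\ }\rH^1(\bQ_v,E_m)\to\rH^1(\bQ_v,E)_m\to0.
\]
At a prime $v\nmid m$ of good reduction it is the group of unramified classes. The Selmer group $\Sel_m$ consists of the $c\in\rH^1(\bQ,E_m)$ with $\res_v(c)\in L_v$ for all $v$. It is an extension of $\Sha_m$ by $E(\bQ)/mE(\bQ)$.

\section{Reminder on duality}\label{sec:prelim}

\subsection{The classical theorems}
The proof of Theorem~A uses the following four results.
\begin{enumerate}
\item[(T)] \emph{Local duality} (\cite{Mi06} I \S\S2--3). Cup product and the Weil pairing define a perfect pairing on the finite group $\rH^1(\bQ_v,E_m)$, and $L_v^\perp=L_v$. These pairings induce
\[
(-,-)_v:\rH^1(\bQ_v,E)\times E(\bQ_v)\to\bQ/\bZ.
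\]
For a prime $\ell$, this identifies $\rH^1(\bQ_\ell,E)$ with the group of continuous characters of $E(\bQ_\ell)\cong\bZ_\ell\times(\text{finite})$. The group $\rH^1(\bR,E)$ is finite.
\item[(PT)] \emph{Global duality} (\cite{Mi06} I.4.10, I.4.15). Let $\Sigma$ be a finite set of places containing $\infty$, the bad primes and the primes dividing $m$. The classes in $\rH^1(\bQ,E_m)$ unramified outside $\Sigma$ form a finite group. Its image in $\bigoplus_{v\in\Sigma}\rH^1(\bQ_v,E_m)$ is its own orthogonal complement for the sum of the local pairings.
\item[(CT)] \emph{The Cassels--Tate pairing} (\cite{Ca62}; \cite{Mi06} I.6.9, I.6.13). There is an alternating pairing $\langle-,-\rangle$ on $\Sha$, which is perfect if $\Sha$ is finite. Let $\xi,\eta\in\Sha_m$, and suppose that $\xi=m\xi'$ with $\xi'\in\rH^1(\bQ,E)$. Lift $\eta$ to $c\in\Sel_m$ and write $\res_v(c)=\delta(y_v)$. In this case the definition of the pairing reads, up to a sign convention,
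\[
\langle\xi,\eta\rangle=\sum_v\big(\res_v(\xi'),y_v\big)_v.
\]
\item[(K)] \emph{Gross--Zagier and Kolyvagin} (\cite{GZ86,Ko90}, with modularity \cite{BCDT}). If the analytic rank of $E$ is at most $1$, then it equals the rank of $E(\bQ)$, and $\Sha$ is finite.
\end{enumerate}

\subsection{Classes that are trivial away from $p$}
Since $\rH^1(\bQ,E)$ is a torsion group, we may fix a prime $p$ and work with $p$-primary parts. Put
\[
W=\{\xi\in\rH^1(\bQ,E)_{p^\infty}\ :\ \res_v(\xi)=0\text{ for all }v\neq p\},\qquad D_\loc=\divisor\big(\rH^1(\bQ_p,E)\big).
\]
The kernel of $\res_p$ on $W$ is $\Sha_{p^\infty}$. By (T), the group $D_\loc\cong\bQ_p/\bZ_p$ consists of the characters of $E(\bQ_p)$ that vanish on torsion points. Also by (T), the group $\rH^1(\bQ_v,E)_{p^\infty}$ is finite for $v\ne p$, so it has no nonzero divisible element. Therefore
\begin{equation}\label{eq:W}
D_{p^\infty}=\Div(W),\qquad \rH^1_{\divisor}(\bQ,E)_{p^\infty}=\{\xi\in W:\res_p(\xi)\in D_\loc\}.
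\end{equation}

\begin{prop}\label{prop:cassels}
Let $m$ be a power of $p$, and let $Y(m)=\{y\in E(\bQ_p):\delta(y)\in\res_p(\Sel_m)\}$. Then $W_m$ is finite, and there is an exact sequence
\[
0\to\Sha_m\to W_m\xrightarrow{\ \res_p\ }\Hom\big(E(\bQ_p)/Y(m),\bQ/\bZ\big)\to0.
\]
\end{prop}

\begin{proof}
Take $\Sigma$ as in (PT). A lift to $\rH^1(\bQ,E_m)$ of an element of $W_m$ is unramified outside $\Sigma$, so $W_m$ is finite. Inside $V=\bigoplus_{v\in\Sigma}\rH^1(\bQ_v,E_m)$, let $L=\bigoplus L_v$ and let $G$ be the image of the global classes unramified outside $\Sigma$. Then $G\cap L$ is the image of $\Sel_m$. By (T) and (PT),
\[
(G\cap L)^\perp=G^\perp+L^\perp=G+L.
\]
Given $x\in\rH^1(\bQ_p,E)_m$, let $\tilde x\in V$ be a lift of $x$ at $p$ and $0$ at the other places. Then $x\in\res_p(W_m)$ if and only if $\tilde x\in G+L$, while $x$ vanishes on $Y(m)$ if and only if $\tilde x\in(G\cap L)^\perp$.
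\end{proof}

\section{The maximal divisible subgroup and its intersection with $\Sha$}\label{sec:main}

\subsection{The size of the maximal divisible subgroup}

\begin{prop}\label{prop:size}
If $E(\bQ)$ is finite, then $D_{p^\infty}\cong(\bQ_p/\bZ_p)^r$ with $r\geq1$. If $E(\bQ)$ is infinite, then $D_{p^\infty}=\Div(\Sha_{p^\infty})$.
\end{prop}

\begin{proof}
Let $m$ run through the powers of $p$. Suppose that $E(\bQ)$ is finite. If $W$ were finite, then $|\Sha_m|$ and hence $|\Sel_m|$ would be bounded. By Proposition~\ref{prop:cassels} we would get
\[
|W|\ \geq\ [E(\bQ_p):Y(m)]\ \geq\ m/|\Sel_m|\ \longrightarrow\ \infty,
\]
which is absurd. So $W$ is infinite and $W_p$ is finite, and the claim follows from \S\ref{sec:groups} and \eqref{eq:W}.

Suppose that $E(\bQ)$ is infinite. Its closure in $E(\bQ_p)\cong\bZ_p\times(\text{finite})$ has finite index and lies in each of the open subgroups $Y(m)$. By Proposition~\ref{prop:cassels} the group $\res_p(W)$ is finite. Thus $\res_p$ kills $\Div(W)$, which means that $\Div(W)=\Div(\Sha_{p^\infty})$.
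\end{proof}

\subsection{The intersection in rank zero}\label{sec:intersection}
Let $E(\bQ)$ be finite. Given $\eta\in\Sha_m$ with $m$ a power of $p$, lift $\eta$ to $c\in\Sel_m$ and write $\res_p(c)=\delta(y)$. Then
\[
\lambda_p(\eta)=y\otimes\tfrac1m.
\]
This is well defined. Another choice of $c$ or $y$ changes $y$ by an element of $E(\bQ)+mE(\bQ_p)$, and replacing $m$ by $pm$ replaces $y$ by $py$. Since $E(\bQ_p)/E(\bQ_p)_\tors\cong\bZ_p$, we have
\begin{equation}\label{eq:kernel}
\lambda_p(\eta)=0\iff y\in E(\bQ_p)_\tors+mE(\bQ_p).
\end{equation}

\begin{thm}\label{thm:intersection}
Suppose that $E(\bQ)$ and $\Sha$ are finite, and let $p$ be any prime.
\begin{enumerate}
\item We have $D_{p^\infty}\cong\bQ_p/\bZ_p$ and $\Sha_{p^\infty}+D_{p^\infty}=\rH^1_{\divisor}(\bQ,E)_{p^\infty}$.
\item We have $\Sha_{p^\infty}\cap D=\ker(\lambda_p)^\perp$, and this group is cyclic of order $|\im(\lambda_p)|$.
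\end{enumerate}
\end{thm}

\begin{proof}
(1) The map $\res_p:D_{p^\infty}\to D_\loc\cong\bQ_p/\bZ_p$ has the finite kernel $\Sha_{p^\infty}\cap D$. Hence $r=1$ in Proposition~\ref{prop:size}, and the map is onto. By \eqref{eq:W}, every element of $\rH^1_{\divisor}(\bQ,E)_{p^\infty}$ therefore differs from an element of $D_{p^\infty}$ by an element of $\Sha_{p^\infty}$.

(2) Let $m$ be a power of $p$ that kills $\Sha_{p^\infty}$. Choose $\xi'\in D_{p^\infty}\cong\bQ_p/\bZ_p$ of order $m\cdot|\Sha_{p^\infty}\cap D|$. Then $\xi=m\xi'$ generates $\Sha_{p^\infty}\cap D$, and $\res_p(\xi')\in D_\loc$ has order exactly $m$. As a character of $E(\bQ_p)$, it therefore has kernel $E(\bQ_p)_\tors+mE(\bQ_p)$.

The class $\xi'$ is trivial at all $v\neq p$. So for $\eta\in\Sha_{p^\infty}$, with $y$ as above, the sum in (CT) has a single term:
\[
\langle\xi,\eta\rangle=\big(\res_p(\xi'),y\big)_p.
\]
By \eqref{eq:kernel} this vanishes if and only if $\lambda_p(\eta)=0$. Thus $(\Sha_{p^\infty}\cap D)^\perp=\ker(\lambda_p)$, and both claims follow because the pairing on $\Sha_{p^\infty}$ is perfect.
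\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (1) and (3) are Proposition~\ref{prop:size}, summed over all $p$. By (K), part (2) follows from Theorem~\ref{thm:intersection}, and part (4) follows from (3).
\end{proof}

\section{An example: Selmer's cubic}\label{sec:selmer}

The curve $E:X^3+Y^3+60Z^3=0$, with origin $[1:-1:0]$, has analytic rank $0$ and $\Sha\cong(\bZ/3\bZ)^2$. The cubics
\[
S:\ 3X^3+4Y^3+5Z^3=0,\qquad S':\ X^3+5Y^3+12Z^3=0
\]
have Jacobian $E$ and define nonzero elements of $\Sha$, each up to sign. For these facts see \cite{Ma93} Theorem~1 and \S9.

\begin{proof}[Proof of Theorem B]
The flexes of a smooth plane cubic $C$ with Jacobian $E$ form a torsor under $E_3$, whose class lifts $[C]\in\rH^1(\bQ,E)$. On a diagonal cubic they are the points with $XYZ=0$. As $\bQ_3$ contains neither a primitive cube root of unity nor a cube root of $60$, the group $E(\bQ_3)$ has no $3$-torsion. So for $[C]\in\Sha$, criterion \eqref{eq:kernel} says that $\lambda_3([C])=0$ if and only if $C$ has a flex over $\bQ_3$.

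A unit of $\bZ_3$ is a cube if and only if it is $\pm1$ modulo $9$. Hence $-5/4$ is a cube, and $S$ has a flex over $\bQ_3$. None of $5$, $12$, $12/5$ is a cube, so $S'$ has none. Thus $\ker(\lambda_3)$ is the line spanned by $[S]$. A line in a symplectic plane is its own orthogonal complement, so $[S]$ generates $\Sha\cap D$ by Theorem~\ref{thm:intersection}.
\end{proof}

\section{A counterexample: a curve of conductor $1058$}\label{sec:counter}

\subsection{Two congruent curves}
We use the curves 1058d1 and 1058c1 of Cremona's tables,
\[
E:\ y^2+xy=x^3-x^2-332311\,x-73733731,\qquad F:\ y^2+xy+y=x^3+2.
\]
Here are their invariants and the first coefficients $a_\ell$ of their $L$-series, found by counting points modulo $\ell$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|rrrr}
 & c_4 & c_6 & \Delta & 1728-j & a_2&a_3&a_5&a_7\\ \hline
E & 57\cdot23^4 & 9909\cdot23^5 & -2^7\cdot23^{10} & 9909^2/128 & -1&3&2&-2\\
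F & -23 & -83\cdot23 & -2^2\cdot23^2 & 83^2/4 & -1&-2&-3&-2
\end{array}
\]
Both equations are minimal. For both curves the reduction is nonsplit multiplicative at $2$, additive and potentially good at $23$, and good elsewhere. The conductor is $2\cdot23^2=1058$.

The next two lemmas are known from machine computation, see \cite{CM00} Table~1 and \cite{Fi13} \S6. Since we use them to contradict a published statement, we include proofs that need no tables.

\begin{lem}\label{lem:L}
We have $L(E,1)\neq0$.
\end{lem}

\begin{proof}
The local root number is $-1$ at $\infty$ and $+1$ at the nonsplit prime $2$. At a prime $\ell\geq5$ of potentially good reduction with $\gcd(v_\ell(\Delta),12)=2$ it is $\big(\frac{-1}{\ell}\big)$, see \cite{Ro93}, and this is $-1$ for $\ell=23$. The functional equation therefore has sign $+1$, and so (\cite{Cr97} \S2.11)
\[
L(E,1)=2\sum_{n\geq1}\frac{a_n}{n}\,q^n,\qquad q=e^{-2\pi/\sqrt{1058}}=0.8243\ldots
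\]
The first ten $a_n$ are $1,-1,3,1,2,-3,-2,-1,6,-2$, and the first ten terms of the sum add up to more than $1.14$. Moreover $|a_n|\leq n$ for all $n$. Indeed, this holds for $n=3$ and for powers of $2$, it follows from $|a_{\ell^k}|\leq(k+1)\ell^{k/2}$ for the other prime powers, and $a_n$ is multiplicative. So the remaining terms contribute at most $q^{11}/(1-q)<0.69$ in absolute value.
\end{proof}

\begin{lem}\label{lem:congruence}
The $\Gal_\bQ$-modules $E_5$ and $F_5$ are isomorphic.
\end{lem}

\begin{proof}
\textit{Step 1:} We compare the projective representations. The modular curve attached to the subgroup $S_4$ of $\PGL_2(\bF_5)\cong S_5$ is a projective line over $\bQ$, which covers the $j$-line by Klein's quintic
\[
j=t^3(t^2+5t+40),\qquad\text{that is,}\qquad 1728-j=u(u^2-10u+45)^2\quad\text{with }u=3-t;
\]
see the tables of \cite{SZ17}. Thus, for an elliptic curve over $\bQ$ with $j\neq0,1728$, the Galois action on the five roots $u$ is the projective representation modulo $5$, up to conjugation in $S_5$.

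Let $K=\bQ(z)$, where $z^5-10z^3+45z=83/2$. This field has degree $5$, by the Newton polygon at $2$. Clearly $u=z^2$ is a root of the quintic for $F$. Put
\[
w=12z^4+20z^3-86z^2-145z+296.
\]
Three multiplications in $K$ give
\begin{align*}
w^2&=-20z^4-44z^3+113z^2+264z-364,\\
w^4-20w^2+180&=9\,(73z^4+104z^3-612z^2-892z+2160),\\
w\,(w^4-20w^2+180)&=9909/2.
\end{align*}
Hence $u=w^2/2$ satisfies $u(u^2-10u+45)^2=9909^2/128$, and is a root of the quintic for $E$. Both roots are irrational, so each generates $K$. Both fibres are therefore isomorphic to $\Spec(K)$, and the two projective representations are conjugate. In other words, $E_5\cong F_5\otimes\chi$ for a character $\chi:\Gal_\bQ\to\bF_5^\ast$.

\smallskip
\textit{Step 2:} Comparing determinants gives $\chi^2=1$. At primes other than $5$ and $23$, inertia acts unipotently on both modules, so $\chi$ is unramified there. Thus $\chi$ belongs to $\bQ(\sqrt d)$ with $d\in\{1,5,-23,-115\}$. For $\ell=3,7$ we have $a_\ell(E)\equiv a_\ell(F)\not\equiv0\pmod5$, so $d$ is a square modulo $3$ and modulo $7$. This leaves only $d=1$.
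\end{proof}

\subsection{A Selmer class that is nontrivial at $5$}
Fix an isomorphism $\psi:F_5\to E_5$. From now on $m=p=5$. For $A=E$ or $F$, let $A^1$ denote the kernel of reduction at $5$. The formal logarithm gives $A^1(\bQ_5)\cong\bZ_5$, and the points with $v_5(x)=-2$ are topological generators (\cite{Si09} IV.6.4, VII.2.2). The index of $A^1(\bQ_5)$ in $A(\bQ_5)$ is $6-a_5$, which is $4$ or $9$. Hence
\begin{equation}\label{eq:at5}
A(\bQ_5)/5A(\bQ_5)\cong A^1(\bQ_5)/5A^1(\bQ_5)\cong\bZ/5\bZ.
\end{equation}
The following is the standard description of the Kummer image at an ordinary, non-anomalous prime.

\begin{lem}\label{lem:kummer}
The map $\psi$ carries the Kummer image of $F$ at $5$ onto that of $E$.
\end{lem}

\begin{proof}
Both curves are ordinary at $5$, so $C_A=A_5\cap A^1$ has order $5$. Inertia acts trivially on $A_5/C_A$, and on $C_A$ by the cyclotomic character, which is nontrivial. This characterises $C_A$, so $\psi(C_F)=C_E$. It suffices to show that the Kummer image of $A$ is the image of $\rH^1(\bQ_5,C_A)$ in $\rH^1(\bQ_5,A_5)$.

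Multiplication by $5$ is surjective on $A^1(\overline{\bQ}_5)$, with kernel $C_A$. By \eqref{eq:at5}, the Kummer image therefore lies in the image of $\rH^1(\bQ_5,C_A)$, and it has order $5$. On the other hand, neither $C_A$ nor its Cartier dual $A_5/C_A$ has nonzero invariants, the latter because $5\nmid|A(\bF_5)|$. Local duality and the local Euler characteristic formula (\cite{Mi06} I.2.3, I.2.8) then give $|\rH^1(\bQ_5,C_A)|=5$.
\end{proof}

\begin{prop}\label{prop:onto}
For the curve $E$ we have $Y(5)=E(\bQ_5)$.
\end{prop}

\begin{proof}
Consider the point
\[
P=(4,6)+(-1,-1)=\Big(\frac{9}{25},-\frac{283}{125}\Big)\in F(\bQ),
\]
and let $c\in\rH^1(\bQ,E_5)$ be the image under $\psi$ of its Kummer class. We check that $c$ lies in the Selmer group of $E$.

At $\infty$ the class is trivial, because $5$ is odd. At primes other than $2$, $5$, $23$ it is unramified. For $\ell=2$ or $23$, the group of nonsingular points of $F$ modulo $\ell$ has order $3$ or $23$, the Tamagawa number is at most $4$, and the kernel of reduction is a pro-$\ell$ group (\cite{Si09} VII.2, VII.6.1). So $F(\bQ_\ell)=5F(\bQ_\ell)$ and $\res_\ell(c)=0$. At $5$ we apply Lemma~\ref{lem:kummer}. Thus $c\in\Sel_5$.

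Since $v_5(x(P))=-2$, it follows from \eqref{eq:at5} that $P\notin5F(\bQ_5)$. So $\res_5(c)$ is nonzero, and it generates the Kummer image of $E$ at $5$, which has order $5$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The analytic rank is $0$ by Lemma~\ref{lem:L}, and $5\nmid\Delta$. Frobenius at $3$ acts on $E_5$ with characteristic polynomial $T^2-3T+3$. Its discriminant $-3$ is not a square modulo $5$, so $E_5$ is irreducible.

By Theorem~A(2) the group $D$ has an element of order $5$, and by \eqref{eq:W} this element lies in $W_5$. Propositions~\ref{prop:cassels} and~\ref{prop:onto} give $W_5=\Sha_5$.
\end{proof}

\begin{rmk}
In this example the two sides of \eqref{eq:claim} are not even isomorphic as abstract groups. Their quotients by the maximal divisible subgroup are $\Sha_{5^\infty}$ and $\Sha_{5^\infty}/(\Sha_{5^\infty}\cap D)$, which have different orders.
\end{rmk}

\begin{rmk}
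The argument of \cite{CS13} \S7.2 breaks down in Step~9. It works over an imaginary quadratic field $k$ in which $p$ is inert, so that $p$ splits completely in the ring class extension $k[\ell]/k$. From this it concludes that the Kolyvagin class $c_\ell\in\rH^1(k,E_{p^n})$ is trivial at $p$.

The splitting shows only that $\res_p(c_\ell)$ is the Kummer class of the derived Heegner point, viewed in $E(k_p)$. Hence $c_\ell$ vanishes in $\rH^1(k_p,E)$. The argument needs it to vanish in $\rH^1(k_p,E_{p^n})$, and for that the point would have to lie in $p^nE(k_p)$. The conclusion of Step~9 implies $\lambda_p=0$, which is false in our example. The corollary in \cite{CS13} \S7.2 on curves whose intersection is supported at $2$ and the bad primes depends on this step, and we make no claim about whether it is true.
\end{rmk}

\end{document}
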